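\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Torsion in Deligne--Beilinson cohomology,\\ locally for the Zariski topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the torsion of the sheaves $\cH^{q+1}(\Z(r)_{\cD})$ on any complex scheme $X$ of finite type, singular or not: it vanishes exactly when $r\le q$ or $q>\dim X$. For smooth varieties of dimension $d$ we then control torsion on actual open sets. Every point has a basis of affine neighbourhoods whose integral cohomology has no $p$-torsion for $p\ge d$, the remaining torsion being killed by an integer which depends on $d$ alone. For $d\le 3$ no torsion remains.
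\end{abstract}

\tableofcontents

\section*{Introduction}

The Deligne--Beilinson cohomology $H^*(X,\Z(r)_{\cD})$ of a complex variety combines its integral cohomology with the Hodge filtration; for $r=0$ it is just $H^*(X,\Z)$. Barbieri-Viale \cite[\S2]{BV} proved that, on a smooth $X$, the Zariski sheaves $\cH^q(\Z)$ and $\cH^{q+1}(\Z(q)_{\cD})$ have no torsion, provided that the Bloch--Kato conjecture holds. The argument for $\cH^q(\Z)$ goes back to Bloch \cite[Lecture 5]{Bl}. The work of Rost and Voevodsky \cite{Vo} has made these statements unconditional: see \cite[Th\'eor\`eme 3.1]{CTV}, \cite[Theorem 7.7]{dJL} and the published version of \cite{BV}. We strengthen them in two ways.

First, we drop smoothness and allow every twist (see \S1). On {\it any\/} $X$ the sheaf $\cH^{q+1}(\Z(r)_{\cD})$ is torsion free for $r\le q$, whereas its torsion is $\cH^q(\Q/\Z)$ for $r>q$. This is a short deduction, along the lines of \cite{BV}, from a theorem of Kerz \cite{K}.

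Our main result concerns open sets rather than stalks. The theorems just quoted say that a given torsion class disappears once a suitable divisor is removed. However, the homology of that divisor may create new torsion, on which they give no information. So they do not provide any open set with little torsion. We show that there is an integer $N(d)$, with all prime factors less than $d$, such that {\it every smooth variety of dimension $d$ has a basis of affine open sets $V$ for which $N(d)$ kills the torsion of $H^*(V,\Z)$} (see \S4). On such a $V$ the torsion of Deligne--Beilinson cohomology, in all degrees and twists, is up to $N(d)$ only the divisible torsion imposed by Hodge theory. One would like to have $N(d)=1$. We prove this for $d\le3$ (see \S5), but not for $d\ge4$.

The idea is to remove a divisor whose topology can be computed. We express a bounded multiple of each torsion class through a Chern class of a vector bundle on the product with a power of a nodal cubic (see \S2). This multiple then dies on the complement of a resultant, whose homology we control in low degrees (see \S3). The latter computation is a relative variant of Vassiliev's method \cite{Va}; see \cite{Mo,Au} for related uses of that method.

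\section*{Notations}

Schemes are separated and of finite type over $\C$, and varieties are integral. We write $H^*(X,A)$ and $H_*(X,A)$ for the singular cohomology and the ordinary singular homology of $X_{an}$, omitting $A$ if $A=\Z$. We identify $\Z(r)$ with $\Z$ by means of $(2\pi i)^r$. Deligne--Beilinson cohomology of singular schemes is defined by smooth hypercoverings (see \cite{D,EV}), and we only use the natural exact sequence
\begin{equation}\label{les}
H^q(X)\to H^q(X,\C)/F^r\to H^{q+1}(X,\Z(r)_{\cD})\to H^{q+1}(X)\to H^{q+1}(X,\C)/F^r .
\end{equation}
The Zariski sheaves attached to these groups are $\cH^q(A)$, $\cH^q(\C)/\cF^r$ and $\cH^q(\Z(r)_{\cD})$. The kernel of $\cH^q(\Z)\to\cH^q(\C)/\cF^r$ is denoted by $\cF^{r,q}_{\Z}$.

From \S2 on, a dimension $d$ is fixed. A positive integer is {\it small\/} if its prime factors are less than $d$, and a group is {\it bounded\/} if a small integer kills it. These words are always meant uniformly: the small integers in a conclusion depend only on $d$ and on the small integers in the hypotheses.

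\section{Cohomology sheaves on singular schemes}

Let $X$ be any scheme. A unit on an open subset $U$ is a map $U\to\mathbf G_m$, so it has a class in $H^1(U)$. Let $\cS^q\subset\cH^q(\Z)$ be the subsheaf generated by the $q$-fold cup products of such classes. These products come from $H^q(\mathbf G_m^q)$, which has type $(q,q)$. Hence $\cS^q\subset\cF^{q,q}_{\Z}$.

We need the following fact: for every local $\C$-algebra $R$ and every $n\ge1$, the Galois symbol $K^M_q(R)/n\to H^q_{\text{\'et}}(R,\mu_n^{\otimes q})$ is bijective. Kerz \cite[\S7]{K} deduces this from the case of fields, which is \cite{Vo}; the case $q=2$ was treated earlier by Hoobler \cite{Ho}.

\begin{lemma}\label{symbols}
The sheaf $\cH^q(\Z)$ is torsion free, $\cH^q(\Z)/n\cong\cH^q(\Z/n)$, and $\cH^q(\Z)/\cS^q$ is divisible.
\end{lemma}

\begin{proof}
By Artin's comparison theorem, the stalk of $\cH^q(\Z/n)$ at $x$ is the \'etale cohomology of $\cO_{X,x}$. Thus $\cS^q\to\cH^q(\Z/n)$ is onto. All three claims now follow from the exact sequences
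\[
0\to\cH^q(\Z)/n\to\cH^q(\Z/n)\to\cH^{q+1}(\Z)\xrightarrow{\,n\,}\cH^{q+1}(\Z).\qedhere
\]
\end{proof}

\begin{thm}\label{sheaves}
Let $X$ be any scheme, and let $q\ge0$, $r\ge 0$ and $n\ge1$.
\begin{description}
\item[{\it i)}] If $r\le q$, then $\cH^{q+1}(\Z(r)_{\cD})$ is torsion free and $\cH^q(\Z(r)_{\cD})/n\cong\cH^q(\Z/n)$.
\item[{\it ii)}] If $r>q$, then $\cH^{q+1}(\Z(r)_{\cD})_{\tors}\cong\cH^q(\Q/\Z)$ and $\cH^q(\Z(r)_{\cD})$ is divisible.
\item[{\it iii)}] The sheaf $\cH^{q+1}(\Z(r)_{\cD})$ is torsion free if and only if $r\le q$ or $q>\dim X$.
\end{description}
\end{thm}

\begin{proof}
Put $\cV^q=\cH^q(\C)/\cF^r$ and $\Lambda^q=\cH^q(\Z)/\cF^{r,q}_{\Z}\subset\cV^q$. From (\ref{les}) we get
\[
0\to\cV^q/\Lambda^q\to\cH^{q+1}(\Z(r)_{\cD})\to\cF^{r,q+1}_{\Z}\to0 .
\]
The last term is torsion free by Lemma~\ref{symbols}, and $\cV^q$ is uniquely divisible. So the torsion of the middle term is $\Lambda^q\otimes\Q/\Z$. The same sequence in one degree less gives $\cH^q(\Z(r)_{\cD})/n\cong\cF^{r,q}_{\Z}/n$. As $\Lambda^q$ is torsion free, we obtain
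\[
0\to\cH^q(\Z(r)_{\cD})/n\to\cH^q(\Z/n)\to\Lambda^q/n\to0 .
\]
If $r\le q$, then $\Lambda^q$ is a quotient of $\cH^q(\Z)/\cS^q$, hence divisible. This gives {\it i)}. If $r>q$, then $F^rH^q$ vanishes on every scheme \cite[8.2.4]{D}, so $\Lambda^q=\cH^q(\Z)$. This gives {\it ii)}.

If $q>\dim X$, then $\cH^q(\Q/\Z)=0$ by affine vanishing. If $q\le\dim X$, choose $q$ members of a system of local coordinates at a smooth closed point of $X_{red}$ lying on a component of maximal dimension. Their symbol has iterated residue $\pm1$. So the generic stalk of $\cH^q(\Z)$ on that component maps onto $\Z$, and $\cH^q(\Q/\Z)\ne0$. This gives {\it iii)}.
\end{proof}

\begin{rmk}
One cannot replace `torsion free' by `with free stalks', even for $r=0$. Let $Z=\{f=0\}\subset\A^2$ be a smooth curve of genus one, and let $X=\{t(t-f)=0\}\subset\A^3$, that is, two planes glued along $Z$. On $\A^2$ we have $\cH^1(\Z)=\cS^1$, and units of $Z$ lift locally to $\A^2$. By Mayer--Vietoris, the sheaf $\cH^1(\Z)/\cS^1$ of $Z$ embeds in the sheaf $\cH^2(\Z)$ of $X$. It is divisible by Lemma~\ref{symbols}, and it is non-zero because $\cH^1(\C)/\cF^1\neq0$ on $Z$.
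\end{rmk}

\section{Torsion classes versus Chern classes}

In this section $U$ is a smooth affine variety of dimension $d$, and $1\le q\le d-1$. Let $f_i$ be the $i$-th effective cover of the motivic spectrum $KGL$, so that $f_0^{a,b}(U)$ maps to $KGL^{a,b}(U)=K_{2b-a}(U)$. We use four known results.
\begin{itemize}
\item[(a)] One has $f_i/f_{i+1}\cong\Sigma^{2i,i}H\Z$, the unit being given by the $i$-th power of the Bott element. Also $f_i^{a,b}(U)=0$ for $i\gg0$. The spectrum $H\Z$ is the zero slice of the sphere, so its endomorphisms are scalars, detected on the unit. See \cite{L1}.
\item[(b)] For $k$ prime to $p$ there is an Adams operation $\psi^k$ on $KGL_{(p)}$, which multiplies the $i$-th power of the Bott element by $k^i$. See \cite[\S5]{R}.
\item[(c)] Complex realization takes $H\Z\leftarrow f_0\to KGL$ to $H\Z\leftarrow ku\to KU$, where $ku$ is connective topological $K$-theory. See \cite{L2} and \cite[Lemma 2.3]{ARO}.
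\item[(d)] The map $H^a_M(U,\Z/n(b))\to H^a(U,\Z/n)$ from motivic cohomology is bijective if $a\le b$ or $b\ge d$. This is the Beilinson--Lichtenbaum theorem \cite{SV,Vo}.
\end{itemize}
Bounding denominators by Adams operations, as we do next, is a classical device (cf.\ \cite{So}).

\begin{lemma}\label{lift}
There is a small integer $N_0$ such that, for every $\tau\in H^{q+1}(U)_{\tors}$, the class $N_0\tau$ is the image of a torsion element of $f_0^{q+1,q}(U)$. If $q=d-1$ one can take $N_0=1$.
\end{lemma}

\begin{proof}
The images of torsion elements form a subgroup, so we may assume that the order $n$ of $\tau$ is a power of a prime $p$. By (d), $\tau$ is the image of the Bockstein of some $\beta\in H^q_M(U,\Z/n(q))$.

Put $w=d-q$, choose $k\ge2$ prime to $p$, and let $\Phi(t)=\prod_{i=1}^{w-1}(t-k^i)$. Localize at $p$. By (a) and (b), $\psi^k$ acts on $f_i/f_{i+1}$ as $k^i$. Hence $\Phi(\psi^k)$ is zero on $f_1/f_w$, and on $f_0/f_w$ it factors through a map $H\Z\to f_0/f_w$. The composite of this map with the projection to $H\Z$ is $\Phi(1)$, as one sees on the unit. So $\Phi(1)\beta$ lifts to $(f_0/f_w)^{q,q}(U;\Z/n)$.

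The obstruction to lifting further to $f_0^{q,q}(U;\Z/n)$ lies in $f_w^{q+1,q}(U;\Z/n)$. This group has a finite filtration by subquotients of
\[
H_M^{q+1+2i}(U,\Z/n(q+i)),\qquad i\ge w .
\]
These vanish by (d), since $q+i\ge d$ and the affine variety $U$ has no cohomology above degree $d$. The Bockstein of a lift is thus a torsion element of $f_0^{q+1,q}(U)$ with image $\Phi(1)\tau$.

If $p\ge d$, take for $k$ a primitive root modulo $p$. Then $\Phi(1)$ is prime to $p$, because $w-1<p-1$. If $p<d$, take $k=p+1$. Let $N_0$ be the product over $p<d$ of the $p$-parts of the corresponding integers $\Phi(1)$. For $w=1$ we have $\Phi=1$.
\end{proof}

Let $\Gamma$ be the nodal cubic obtained from $\PP^1$ by identifying $0$ and $\infty$. It is homotopy equivalent to $S^2\vee S^1$. Put $B=\Gamma^{q-1}$, and let $\epsilon\in H^{q-1}(B)$ be the product of the generators of $H^1$ of the factors. The group $H^*(B)$ is free, and $\epsilon$ is part of a basis. Chern classes are taken in singular cohomology.

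\begin{prop}\label{bundle}
There is a small integer $N_1$ with the following property. For every $\tau\in H^{q+1}(U)_{\tors}$ there is an algebraic vector bundle $E$ on $U\times B$ whose Chern classes of positive degree are torsion, and such that
\[
c_i(E)=0\quad(0<i<q),\qquad c_q(E)=\pm N_1\,\tau\times\epsilon .
\]
If $q=1$ one can take $N_1=1$.
\end{prop}

\begin{proof}
If $q=1$, then $\tau$ is the Bockstein of a class in some $H^1(U,\mu_n)$, and we take the associated line bundle. In general, let $\xi\in K_{q-1}(U)$ be the image of the element given by Lemma~\ref{lift}. It is the Bockstein of a class in $K_q(U;\Z/n)$ for some $n$.

For any scheme $T$, algebraic $K$-theory modulo $n$ has a Mayer--Vietoris sequence for the gluing of $T\times\{0\}$ to $T\times\{\infty\}$ in $T\times\PP^1$ \cite{W}. On the summand belonging to $T\times\{0\}$, its boundary is a map
\[
K_i(T;\Z/n)\to K_{i-1}(T\times\Gamma;\Z/n).
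\]
By naturality, this corresponds in topological $K$-theory to the external product with a generator $\kappa$ of $KU^1(\Gamma)\cong\Z$. Apply it $q-1$ times and then take the Bockstein. We obtain a torsion class $\eta\in K_0(U\times B)$ with
\[
\eta^{top}=\pm\,\xi^{top}\times\kappa\times\dots\times\kappa .
\]
Thus, up to sign, $\eta^{top}$ is the pull-back of $\xi^{top}$ under $U\times B\to U_+\wedge S^{q-1}$.

By (c), the map $\xi^{top}:U_+\wedge S^{q-1}\to BU$ lifts to the $(2q-1)$-connected cover of $BU$, in such a way that the fundamental class pulls back to the suspension of $N_0\tau$. On this cover $c_i=0$ for $0<i<q$, and by Bott's integrality theorem $c_q$ is $\pm(q-1)!$ times the fundamental class. So $\eta^{top}$ has the stated Chern classes, with $N_1=(q-1)!\,N_0$. Its rational Chern classes vanish because it is torsion.

It remains to represent $\eta^{top}$ by a bundle. Write $\eta=[E_1]-[E_2]$. An ample line bundle $\cO(1)$ on $B$ stays ample on $U\times B$, so there is an exact sequence $0\to E_3\to\cO(-a)^m\to E_2\to0$. Then $E=(E_1\oplus E_3)(a)$ has class $m+\eta\cdot[\cO(a)]$. We may choose $\cO(1)$ to be an external product of line bundles on $\Gamma$. These act unipotently, hence trivially, on $KU^1(\Gamma)\cong\Z$. So $E$ has topological class $m+\eta^{top}$.
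\end{proof}

\section{Complements of resultants}

We keep $U$ and $q$ as in \S2. Let $\pi:Y\to U$ be a projective morphism with fibres of dimension $e$, where $Y$ has pure dimension $d+e$. Let $L$ be a line bundle on $Y$, and let $W\subset H^0(Y,L)$ be a finite-dimensional subspace. We assume that:
\begin{itemize}
\item[(R1)] in the classical topology, $R\pi_*\Z$ is a finite sum of complexes $\Z[-i]$ with $0\le i\le2e$;
\item[(R2)] the class $c_1(L)^{e+1}\in H^{2e+2}(Y)$ is torsion;
\item[(R3)] any set of at most $q+1$ closed points in a fibre of $\pi$ imposes independent conditions on $W$.
\end{itemize}
Put $A=W^{e+1}$ and $M=U\times A$. Let $P\subset M$ be the open set of pairs $(u,s)$ such that the $e+1$ sections forming $s$ have no common zero on $\pi^{-1}(u)$.

\begin{prop}\label{resultant}
The variety $P$ is affine and maps onto $U$. If $H_i(U)_{\tors}$ is bounded for $i<q$, then the kernel of
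\[
H_i(P)_{\tors}\to H_i(U)_{\tors}
\]
is bounded for $i\le q$. If $q=1$, this kernel is zero.
\end{prop}

Note that the bound does not depend on $Y$, $e$ or $L$.

\begin{proof}
Let $D=\dim M$. The common zero locus $Z\subset Y\times A$ is a vector bundle over $Y$, of pure dimension $D-1$. The projection $\rho:Z\to M$ is proper, with image $\Theta=M-P$. For $t\ge0$, let $\Theta_t$ be the constructible set of those $v$ for which the fibre $Z_v$ has dimension $t$ and more than $q$ points. By (R3), the tuples $(v,y_0,\dots,y_q)$ with distinct $y_a\in Z_v$ form a set of dimension at most $D-q-1$. Hence
\begin{equation}\label{dim}
\dim\Theta_t\le D-(q+1)(t+1).
\end{equation}
In particular $\rho$ is generically finite on each component of $Z$. So $\Theta$ is a divisor in the smooth affine variety $M$, and $P$ is affine. It maps onto $U$ because $W$ generates $L$ and the fibres of $\pi$ have dimension $e$.

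For a complex of sheaves $F$ on a complex manifold $T$, we write
\[
h_i(T,F)=H_c^{2\dim T-i}(T,F),
\]
so that $h_i(T,\Z)=H_i(T)$. Represent $\Z\to R\rho_*\Z$ by a map $\Z\to G$, where $G$ is a finite complex of torsion-free sheaves which are zero on $P$. For instance, truncate the direct image of the Godement resolution. The complex $K=\mathrm{Cone}(\Z\to G)[-1]$ has the two-step filtration
\[
0\to G[-1]\to K\to\Z\to0 .
\]
Let $K^{\boxtimes q}$ be the tensor product of the $q$ pull-backs of $K$ to $M_q=U\times A^q$. Its restriction along the diagonal $\delta:M\to M_q$ is $K^{\otimes q}$, which equals $\Z$ on $P$. We consider the maps
\[
H_i(P)\xrightarrow{\ \alpha\ }h_i(M,K^{\otimes q})\xrightarrow{\ \gamma\ }h_i(M_q,K^{\boxtimes q})\xrightarrow{\ \lambda\ }h_i(M_q,\Z)=H_i(U).
\]
Here $\alpha$ is extension by zero, $\gamma$ is multiplication by the Thom class of $\delta$, and $\lambda$ comes from $K\to\Z$. Their composite is the natural map.

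The symmetric group $\Sigma_q$ permutes the factors, with the Koszul sign rule. All three maps are equivariant, and the action on $H_i(P)$ is trivial. Put $\nu=\sum_{\sigma\in\Sigma_q}\sigma$, and note that $q!$ is small.

\smallskip
{\it Step 1: the kernel of $\alpha$ is killed by $q!$ for $i\le q$.} This kernel is a quotient of $H_c^{2D-i-1}(\Theta,K^{\otimes q})$, so it suffices to show that $\nu$ kills the latter group. We use the spectral sequence with terms $H_c^a(\Theta,\mathcal K^b)$, where $\mathcal K^b$ is the $b$-th cohomology sheaf of $K^{\otimes q}|_\Theta$. Only the terms with $a+b\ge2D-q-1$ matter.

On $\Theta_t$ the stalks of $\mathcal K^b$ vanish unless $b\le q(2t+1)$. In that case (\ref{dim}) gives
\[
2\dim\Theta_t+b\le 2D-q-2 .
\]
So a subsheaf of $\mathcal K^b$ whose stalks vanish outside $\bigcup_t\Theta_t$ has no $H_c^a$ in our range.

At any other point $v\in\Theta$, the fibre $Z_v$ consists of $n\le q$ points, and $K_v\simeq\Z^{n-1}[-1]$. There $\mathcal K^b_v=0$ for $b\ne q$. Moreover $\nu$ acts on $\mathcal K^q_v=(\Z^{n-1})^{\otimes q}$ by antisymmetrization, which is zero since $n-1<q$. Apply the previous paragraph to $\mathcal K^b$ for $b\neq q$, and to $\nu\mathcal K^q$. We find that only $b=q$ contributes, and that $\nu$ kills this contribution.

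\smallskip
{\it Step 2: the invariant elements of $\ker\gamma$ form a bounded group.} Call a $\Sigma_q$-module {\it negligible\/} if it is killed by $N\nu$ for a small $N$. This property passes to submodules and quotients, and to extensions since $\nu^2=q!\,\nu$. The invariants of a negligible module are bounded. We show that $\gamma$ has negligible kernel and cokernel in all degrees.

Multiplication by the Thom class is a map $h_*(M,\delta^*F)\to h_*(M_q,F)$, natural in $F$ and compatible with long exact sequences. Filter $K^{\boxtimes q}$ by the number $k$ of factors $G[-1]$. There are $q+1$ steps, so by the five lemma it is enough to treat each graded piece. By the K\"unneth formula, the $k$-th piece is induced from $\Sigma_k\times\Sigma_{q-k}$, and the inducing object is the direct image of $\Z[-k]$ under the proper map
\[
Z_k=\{(y_1,\dots,y_k,s_1,\dots,s_q):s_a(y_a)=0\text{ for }a\le k\}\to M_q .
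\]
Here $(y_a)$ runs over the $k$-th fibre power $Y_k$ of $Y$ over $U$, and $s_a\in A$. Because of the shift, $\Sigma_k$ acts by its geometric action times the sign character.

Put $Z_k'=Z_k\times_{M_q}M$. The fibres of $Z_k$ and $Z_k'$ over $Y_k$ are vector spaces. Let $\Delta\subset Y_k$ be the closed set where two of the $y_a$ coincide. We treat $Y_k-\Delta$ and $\Delta$ separately.

Over $Y_k-\Delta$, condition (R3) says that the fibres of $Z_k$ are transverse to the diagonal of $A^q$. So $Z_k'$ is a subbundle of $Z_k$ there, and its Thom class is the pull-back of that of $\delta$. Multiplication by this class is an isomorphism on cohomology with compact supports.

Over $\Delta$, push forward with compact supports from $Z_k$, or from $Z_k'$, to $\Delta/\Sigma_k$. By (R3), at most $k$ of the higher direct images are non-zero. Each non-zero stalk is the permutation module of an orbit in $\Delta$, twisted by the sign. Every point of $\Delta$ is fixed by a transposition, so the sum of the elements of $\Sigma_k$ kills these stalks. Its $k$-th power therefore kills the compactly supported cohomology of $Z_k|_\Delta$ and of $Z_k'|_\Delta$. The induced $\Sigma_q$-modules are thus negligible, which completes Step~2.

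\smallskip
{\it Step 3: the torsion of $\ker\lambda$ is bounded for $i\le q$.} Let $Q=R\,\mathrm{pr}_{U!}K[2\dim A]$. The bundle $Z$ is the kernel of the evaluation map $Y\times A\to L^{\oplus(e+1)}$. So the Thom isomorphisms give a triangle
\[
Q\to\Z\to R\pi_*\Z[2e+2],
\]
whose second arrow is the Euler class $c_1(L)^{e+1}$. By the K\"unneth formula, $h_i(M_q,K^{\boxtimes q})=h_i(U,Q^{\otimes q})$.

Let $\mathrm{Fil}^k$, $0\le k\le q$, be the tensor product filtration of $Q^{\otimes q}$. Then $\mathrm{gr}^0=\Z$. For $k\ge1$, (R1) shows that $\mathrm{gr}^k$ is a sum of complexes $\Z[n]$ with $n\ge1$. Hence $h_i(U,\mathrm{gr}^k)$ is a sum of groups $H_{i-n}(U)$, and its torsion is bounded for $i\le q$.

By (R2), the filtration of $Q\otimes\Q$ splits, and so does that of its tensor power. Thus the connecting maps $h_{i+1}(U,\mathrm{gr}^k)\to h_i(U,\mathrm{Fil}^{k+1})$ have torsion image. It follows that the sequences
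\[
h_i(U,\mathrm{Fil}^{k+1})_{\tors}\to h_i(U,\mathrm{Fil}^k)_{\tors}\to h_i(U,\mathrm{gr}^k)_{\tors}
\]
are exact. By descending induction, $h_i(U,\mathrm{Fil}^1)_{\tors}$ is bounded. The sequence for $k=0$ then gives the claim.

\smallskip
The three steps together prove the bound. If $q=1$, then $\alpha$ is injective, $\gamma$ is the identity, and Step~3 involves only the torsion-free group $H_0(U)$. So the kernel is zero.
\end{proof}

\section{Neighbourhoods with bounded torsion}

The variety $P$ of \S3 is not an open subset of $U$. The Lefschetz theorem brings us back to $U$.

\begin{lemma}\label{lefschetz}
Let $U$ be a smooth affine variety of dimension $d$, and let $S\subset U$ be a finite set of closed points. Let $P\subset U\times\A^n$ be an affine open subset which maps onto $U$. Then $S$ has an affine open neighbourhood $V\subset U$ with $H_i(V)\cong H_i(P)$ for all $i<d$.
\end{lemma}

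\begin{proof}
Embed $U$ as a closed subvariety of $\A^m$. Then $P$ is a smooth locally closed subvariety of $\PP^{m+n}$, of dimension $d+n$. Let $H$ be a general linear subspace of codimension $n$. By the Lefschetz theorem for quasi-projective varieties \cite[II.1.1--1.2]{GM}, the pair $(P,P\cap H)$ is $d$-connected.

The affine part of $H$ is the graph of a general affine map $s:\A^m\to\A^n$. So the affine variety $P\cap H$ is isomorphic to the open set $V=\{u\in U:(u,s(u))\in P\}$. The fibres of $P$ over $S$ are non-empty and open, so $S\subset V$ for general $s$.
\end{proof}

\begin{thm}\label{main}
For every $d$ there is a positive integer $N(d)$, all of whose prime factors are less than $d$, with the following property. Let $U$ be a smooth affine variety of dimension $d$, and let $S\subset U$ be a finite set. Then $S$ has a non-empty affine open neighbourhood $V\subset U$ such that
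\[
N(d)\cdot H^*(V,\Z)_{\tors}=0 .
\]
In particular, every smooth variety of dimension $d$ has a basis of affine open sets whose integral cohomology has no $p$-torsion for any prime $p\ge d$.
\end{thm}

\begin{proof}
After enlarging $S$ and specializing its points, we may assume that $S$ is a non-empty set of closed points. Recall that $H^{i+1}(V)_{\tors}$ is naturally dual to $H_i(V)_{\tors}$. For affine $V$ it vanishes when $i\ge d$, and it always vanishes when $i=0$. So it suffices to perform the following step for $q=1,\dots,d-1$: {\it if $H_i(U)_{\tors}$ is bounded for $i<q$, then $S$ has an affine neighbourhood $V$ with $H_i(V)_{\tors}$ bounded for $i\le q$.}

Choose generators $\tau_1,\dots,\tau_n$ of $H^{q+1}(U)_{\tors}$. Let $E_1,\dots,E_n$ be the corresponding bundles on $U\times B$ given by Proposition~\ref{bundle}. Adding trivial bundles, we may assume that they all have the same rank $m\ge2$. Put
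\[
Y=\coprod_j\PP(E_j),\qquad e=q+m-2,
\]
where $\PP(E_j)$ is the bundle of lines in $E_j$. Condition (R1) holds by the Leray--Hirsch theorem.

Tensor $\cO_{\PP(E_j)}(1)$ with a sufficiently ample line bundle from $B$ to get a line bundle $L_0$ on $Y$ which is very ample over $U$. Let $W_0$ be a finite-dimensional space of its sections which embeds every fibre. Choose $\ell\ge q$ prime to the order of $H^{q+1}(U)_{\tors}$. Put $L=L_0^{\otimes\ell}$, and let $W$ be the image of $\mathrm{Sym}^\ell W_0$. Forms of degree $\ell$ separate any $\ell+1$ points of a projective space, so (R3) holds.

On $\PP(E_j)$ we have $c_1(L)=\ell(h+\omega)$, where $h=c_1(\cO(1))$ and $\omega\in H^2(B)$. Now $\omega^q=0$, and $h^m$ is torsion because the Chern classes of $E_j$ are. Since $e+1=q+m-1$, this proves (R2).

Integration along the fibres of $\PP(E_j)\to U\times B$ takes $h^{m-1+i}$ to the degree $2i$ part of $c(E_j)^{-1}$. This is zero for $0<i<q$, and is $-c_q(E_j)$ for $i=q$. Using $\omega^q=0$ again, we see that $c_1(L)^{e+1}$ integrates to
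\[
\pm\,\ell^{e+1}N_1\,\tau_j\times\epsilon .
\]
Let $P$ be as in \S3. On $Y\times_UP$ the bundle $L^{\oplus(e+1)}$ has a nowhere vanishing section, so $c_1(L)^{e+1}$ vanishes there. Hence $\ell^{e+1}N_1\tau_j\times\epsilon$ vanishes on $P\times B$. By the K\"unneth formula and the choice of $\ell$, the class $N_1\tau_j$ vanishes on $P$, for every $j$.

Dually, $N_1$ kills the image of $H_q(P)_{\tors}\to H_q(U)_{\tors}$. In degrees $i<q$ the corresponding image is bounded by hypothesis. The kernels are bounded by Proposition~\ref{resultant}. So $H_i(P)_{\tors}$ is bounded for $i\le q$. As $q<d$, Lemma~\ref{lefschetz} provides $V$.
\end{proof}

\begin{cor}\label{deligne}
Let $V$ be as in Theorem~\ref{main}. For all $q$ and $r$,
\[
H^{q+1}(V,\Z(r)_{\cD})_{\tors}\cong(\Q/\Z)^b\oplus T,
\]
where $T$ is finite and killed by $N(d)$, and $b$ is the codimension of $F^r\cap H^q(V,\Q)$ in $H^q(V,\Q)$.
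\end{cor}

\begin{proof}
The cokernel of the first arrow of (\ref{les}) is divisible, and its torsion is $(\Q/\Z)^b$. It splits off $H^{q+1}(V,\Z(r)_{\cD})$, and the quotient is a subgroup of $H^{q+1}(V)$.
\end{proof}

\begin{rmk}
The divisible summand cannot be avoided. Suppose that a smooth compactification of $U$ carries a non-zero holomorphic $q$-form, with $q\ge1$. The conjugate of this form gives a class outside $F^1H^q(V,\C)$ for every non-empty open $V$. So $H^{q+1}(V,\Z(q)_{\cD})$ always contains $\Q/\Z$, although the associated sheaf is torsion free.
\end{rmk}

\section{Threefolds}

For $d\le2$, Theorem~\ref{main} leaves no torsion. For $d=3$ it leaves only $2$-primary torsion, which we remove by using elementary matrices in place of resultants.

\begin{prop}\label{three}
One can take $N(3)=1$. Thus every smooth variety of dimension at most three has a basis of affine open sets with torsion-free integral cohomology.
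\end{prop}

\begin{proof}
For $q=1$, Propositions \ref{bundle} and \ref{resultant} involve no denominators. So after the first step in the proof of Theorem~\ref{main}, the group $H^2(U)$ is torsion free.

Let $\tau\in H^3(U)$ be a non-zero torsion class. Lemma~\ref{lift} applies with $q=2$ and $N_0=1$. As in Proposition~\ref{bundle}, it gives a class in $K_1(U)$ whose second Chern class is $\pm\tau$. This Chern class is additive on $K_1$ and vanishes on units, so we may remove the determinant. We obtain a morphism $g:U\to SL_m$, $m\geq 2$, such that $\tau$ is the pull-back of a generator of $H^3(SL_m)$.

We shall find an affine open $P\subset U\times\A^n$ mapping onto $U$, with $H^2(P)$ torsion free and $H^3(P)_{\tors}\cong H^3(U)_{\tors}/\Z\tau$. Lemma~\ref{lefschetz} and induction on the order of $H^3(U)_{\tors}$ then finish the proof. The construction of $P$ does not use the dimension of $U$, so we may argue by induction on $m$.

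Suppose that $m\ge3$, and let $(v_1,\dots,v_m)$ be the first column of $g$. Over $U\times\A^2$, with coordinates $a,b$, replace $v_2,v_3$ by $v_2+av_1$, $v_3+bv_1$. The locus $v_2=\dots=v_m=0$ now has codimension at least two, because $v_1$ is invertible on it. Introduce further coordinates $c_2,\dots,c_m$, and replace $v_1$ by $v_1+\sum c_jv_j$. The divisor $\{v_1=0\}$ is then an affine bundle over the complement of that locus. So it is smooth, and it has the cohomology of $U$ in degrees $\le2$. As it is principal, its Gysin map vanishes in these degrees. Its complement $U'$ therefore fits into exact sequences
\[
0\to H^i(U)\to H^i(U')\to H^{i-1}(U)\qquad(i\le3).
\]
Hence $U'$ has the same torsion as $U$ in degrees $\le3$. It is affine and maps onto $U$. On $U'$ the entry $v_1$ is a unit, so elementary operations bring $g$ into $SL_{m-1}$. None of these operations changes the homotopy class of $g$.

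Suppose that $m=2$, and let $(x_1,x_0)$ be the first column of $g$. Define $x_{i+1}=a_ix_i-x_{i-1}$, where the $a_i$ are new coordinates. Put $P_i=\{x_i\ne0\}\subset U\times\A^{i-1}$. For $i\ge2$ this is an affine variety which maps onto $U$. Since $x_i$ and $x_{i-1}$ have no common zero, the divisor $\{x_{i+1}=0\}$ is isomorphic to $P_i$. So there are Gysin sequences
\[
H^{k-2}(P_i)\to H^k(U)\to H^k(P_{i+1})\to H^{k-1}(P_i),
\]
in which the first arrow kills the classes coming from $U$. For $i=2$ they show that $H^1(P_3)=H^1(U)\oplus\Z[x_3]$. For $i=2,3$ they show that $H^2(P_3)$ and $H^2(P_4)$ are torsion free.

The group $H^3(\A^2-0)\cong H^3(SL_2)$ is generated by the Gysin image of the class of the second coordinate, taken on the zero locus of the first. The map $(x_4,x_3)$ is transverse to this locus and homotopic to $(x_1,x_0)$. So $[x_3]$ has Gysin image $\pm\tau$. The sequence for $i=k=3$ now gives $H^3(P_4)_{\tors}\cong H^3(U)_{\tors}/\Z\tau$, and we take $P=P_4$.
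\end{proof}

\begin{rmk}
We do not know whether one can take $N(d)=1$ for $d\ge4$. The primes below $d$ enter our proof through the denominators of \S2 and through the symmetric groups of \S3. We have no reason to believe that they are necessary.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ARO}{\sc A.Ananyevskiy, O.R\"ondigs} and {\sc P.A.{\O}stv{\ae}r}: On very effective hermitian $K$-theory, {\it Math. Z.} {\bf 294} (2020); arXiv:1712.01349.

\bibitem{Au}{\sc A.Aumonier}: An h-principle for complements of discriminants, arXiv:2112.00326.

\bibitem{BV}{\sc L.Barbieri-Viale}: On the Deligne--Beilinson cohomology sheaves, arXiv:alg-geom/9412006; revised version in {\it Ann. K-Theory} {\bf 1} (2016) 3--17.

\bibitem{Bl}{\sc S.Bloch}: {\it Lectures on algebraic cycles}, Duke Univ. Math. Series IV, 1980.

\bibitem{CTV}{\sc J.-L.Colliot-Th\'el\`ene} and {\sc C.Voisin}: Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere, {\it Duke Math. J.} {\bf 161} (2012) 735--801.

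\bibitem{D}{\sc P.Deligne}: Th\'eorie de Hodge III, {\it Publ. Math. IHES} {\bf 44} (1974) 5--77.

\bibitem{EV}{\sc H.Esnault} and {\sc E.Viehweg}: Deligne--Beilinson cohomology, in {\it Beilinson's conjectures on special values of $L$-functions}, Academic Press, 1988.

\bibitem{GM}{\sc M.Goresky} and {\sc R.MacPherson}: {\it Stratified Morse theory}, Springer, 1988.

\bibitem{Ho}{\sc R.Hoobler}: The Merkuriev--Suslin theorem for any semi-local ring, {\it J. Pure Appl. Algebra} {\bf 207} (2006) 537--552.

\bibitem{dJL}{\sc R.de Jeu} and {\sc J.D.Lewis}: Beilinson's Hodge conjecture for smooth varieties, {\it J. K-Theory} {\bf 11} (2013); arXiv:1104.4364.

\bibitem{K}{\sc M.Kerz}: The Gersten conjecture for Milnor $K$-theory, {\it Invent. Math.} {\bf 175} (2009) 1--33.

\bibitem{L1}{\sc M.Levine}: The homotopy coniveau tower, {\it J. Topol.} {\bf 1} (2008) 217--267.

\bibitem{L2}{\sc M.Levine}: A comparison of motivic and classical stable homotopy theories, {\it J. Topol.} {\bf 7} (2014) 327--362.

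\bibitem{Mo}{\sc J.Mostovoy}: Spaces of rational maps and the Stone--Weierstrass theorem, {\it Topology} {\bf 45} (2006) 281--293.

\bibitem{R}{\sc J.Riou}: Algebraic $K$-theory, $\A^1$-homotopy and Riemann--Roch theorems, {\it J. Topol.} {\bf 3} (2010) 229--264.

\bibitem{So}{\sc C.Soul\'e}: Op\'erations en $K$-th\'eorie alg\'ebrique, {\it Canad. J. Math.} {\bf 37} (1985) 488--550.

\bibitem{SV}{\sc A.Suslin} and {\sc V.Voevodsky}: Bloch--Kato conjecture and motivic cohomology with finite coefficients, in {\it The arithmetic and geometry of algebraic cycles}, Kluwer, 2000, 117--189.

\bibitem{Va}{\sc V.A.Vassiliev}: {\it Complements of discriminants of smooth maps: topology and applications}, Transl. Math. Monographs {\bf 98}, AMS, 1992.

\bibitem{Vo}{\sc V.Voevodsky}: On motivic cohomology with $\Z/l$-coefficients, {\it Ann. of Math.} {\bf 174} (2011) 401--438.

\bibitem{W}{\sc C.Weibel}: Homotopy algebraic $K$-theory, {\it Contemp. Math.} {\bf 83} (1989) 461--488.

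\end{thebibliography}

\end{document}
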